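\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\AGU}{\operatorname{AGU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ASp}{\operatorname{ASp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\AO}{\operatorname{AO}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Fixed points and conjugacy classes]{Fixed points and conjugacy classes in affine classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the generating functions of Fulman and Guralnick for the number of conjugacy classes of the affine classical groups, in all characteristics. The main step sorts affine isometries according to whether they have a fixed point. It replaces Clifford theory and the Weil representation by one commutator calculation. We also give a shorter derivation of the accompanying bounds.
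\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite general linear, unitary, symplectic or orthogonal group with natural module $V$, and let $AG=V\rtimes G$. Write $k(\cdot)$ for the number of conjugacy classes. Generating functions for $k(G)$ are due to Feit and Fine \cite{FF} and Wall \cite{W}; see also \cite{FG1} for characteristic two. Starting from these, Fulman and Guralnick \cite{FG} found generating functions for $k(AG)$ and deduced explicit bounds. In particular they decided when $k(AG)\le |V|$, a case of the non-coprime $k(GV)$ problem left open in \cite{GT}.

Two methods appear in \cite{FG}. The first uses centralizers of unipotent elements and weighted sums over partitions, and omits the symplectic and orthogonal groups in characteristic two. The second covers all cases by counting irreducible representations. Its hardest step concerns the stabilizer $H$ of a singular vector. For unitary groups, and for symplectic groups in odd characteristic, this step needs the representations of a Heisenberg group, the fact that they extend to $H$ (the Weil representation), and Clifford theory.

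We reach the recursions of the second method without these tools. The group $H$ is a central extension of a smaller affine group by a group $Z$. We show that a class of affine isometries lifts to $|Z|$ classes of $H$ if its elements have a fixed point, and to one class otherwise. Both statements follow from the one-line identity \eqref{key}, and the proof is the same for hermitian, alternating and quadratic forms. The one exception is the symplectic group in characteristic two. There the Heisenberg group is abelian, and we follow the argument of \cite{FG}, as we also do for $\GL$. The only characters we use are those of abelian groups. As in \cite{FG}, the formulas for $k(G)$ and the standard geometry of forms are taken as known.

Theorems \ref{thmGL}, \ref{thmU}, \ref{thmSp} and \ref{thmO} give all the generating functions for $k(AG)$ in \cite{FG} (Theorems 3.4, 4.3, 5.3, 5.7, 6.3, 6.4, 6.7 and 6.8 there). Their corollaries give the bounds for these four families, with equal or slightly smaller constants. For the bounds we need neither Cauchy estimates nor the inequality $k(\GL(n,q))\le q^n$ of \cite{MR}. We do not revisit the two supplementary estimates in \cite{FG} for groups between $\SL$ and $\GL$ or between $\SU$ and $\GU$.

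The link between affine groups and stabilizers of singular vectors is classical; it is used in \cite{CK} to classify adjoint orbits of real affine orthogonal groups. Our fixed point criterion is the counterpart, for conjugacy classes, of the known description of where the extended Heisenberg characters vanish; see Howe \cite{Ho} and Isaacs \cite{Is}. Our proofs do not use these papers.

Section \ref{prelim} reduces the problem to stabilizers of vectors, and Section \ref{stab} proves the fixed point criterion. Sections \ref{secGL}--\ref{secO} read off the generating functions and bounds for $\AGL$, $\AGU$, $\ASp$ and $\AO$ in turn.

\section{Preliminaries}\label{prelim}

Classical and affine groups in dimension $0$ are trivial, except that $\OO^-(0,q)$ and $\AO^-(0,q)$ do not exist. We put $k=0$ for these two and for groups in negative dimension. Unless marked otherwise, products run over $i\ge1$ and sums over $n\ge0$.

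The first lemma is well known. It is usually proved by inducing representations, but it is enough to count commuting pairs.

\begin{lemma}\label{pairs}
Let a finite group $G$ act by automorphisms on a finite abelian group $M$. Then $k(M\rtimes G)=\sum_\chi k(G_\chi)$, where $\chi$ runs over representatives of the $G$-orbits on the characters of $M$.
\end{lemma}

\begin{proof}
A finite group $\Gamma$ has $|\Gamma|k(\Gamma)$ commuting pairs. Now $(a,g)$ and $(b,h)$ commute exactly when $gh=hg$ and $(1-h)a=(1-g)b$. For given $g,h$, the second equation has $|M|\,|M/I|$ solutions, where $I=(1-g)M+(1-h)M$. Also $|M/I|$ is the number of characters of $M$ fixed by both $g$ and $h$. Hence
\[ |M|\,|G|\,k(M\rtimes G)=|M|\sum_{\text{all }\chi}|G_\chi|\,k(G_\chi). \]
Divide by $|M|\,|G|$.
\end{proof}

Let $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise, and fix a nontrivial additive character $\psi$ of $F$. Except in Section \ref{secGL}, $V$ carries a nondegenerate form $(\ ,\ )$, linear in the first variable. It is hermitian, alternating, or the polar form of a quadratic form $Q$, and $G$ is the isometry group (of $Q$, in the last case). The \emph{norm} of $v$ is $Q(v)$ in the orthogonal case and $(v,v)$ otherwise. A vector of norm zero is \emph{singular}.

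Witt's theorem \cite[Chapter 7]{T} says that an isometry between subspaces of $V$ extends to an element of $G$. So nonzero vectors of equal norm lie in one orbit. Since $v\mapsto\psi((\,\cdot\,,v))$ is a $G$-equivariant bijection from $V$ to its character group, Lemma \ref{pairs} gives
\begin{equation}\label{orbits}
k(AG)=k(G)+k(G_e)+\sum_{c\ne0}k(G_{v_c}).
\end{equation}
Here $e$ is a nonzero singular vector, $v_c$ has norm $c$, and a term is omitted if there is no such vector.

Our bounds rest on the next observation. The same factorization is used in \cite{FG} for the lower bound on $k(\AGL)$, and in \cite{FG1} for asymptotics.

\begin{lemma}\label{pole}
Suppose that $R(u)=(1-qu)A(u)=\sum_m r_mu^m$ has nonnegative coefficients. Then the coefficient of $u^n$ in $A(u)$ is
\[ q^n\sum_{m\le n}r_mq^{-m}\le R(1/q)\,q^n. \]
\end{lemma}

\begin{proof}
Multiply $R(u)$ by $\sum q^nu^n$.
\end{proof}

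In applying this we write $x=1/q$, so that $(q-1)x=1-x$ and $\prod_{i\ge2}(1-qx^i)=\prod(1-x^i)$. The resulting constants visibly increase with $x$, so we evaluate them at $x=1/2$, or at $x=1/3$ if $q$ is odd. The numerical bounds on infinite products are obtained by multiplying out the initial factors and estimating the rest by a geometric series.

\section{The stabilizer of a singular vector}\label{stab}

Fix a nonzero singular vector $e$, and put $H=G_e$ and
\[ Y=\{f\in V:(e,f)=1\},\qquad X=Y/Fe,\qquad W=e^\perp/Fe. \]
A bar denotes reduction modulo $Fe$. The space $W$ inherits a form of the same kind as that on $V$; let $L$ be its isometry group. As $Y$ is a coset of $e^\perp$, the set $X$ is an affine space over $W$. We regard $AL$ as the group of affine maps of $X$ with linear part in $L$. The action of $H$ on $X$ is then a homomorphism $\pi:H\to AL$.

For $f\in Y$, passing from $f$ to $f+ce$ changes the norm by $c+c^q$, $0$ or $c$ in the unitary, symplectic or orthogonal case respectively. So each point of $X$ has a singular representative. Let $\Lambda$ be the additive group of those $c$ for which the change is zero. Its order is $q$, $q$ or $1$ respectively. For $c\in\Lambda$, let $z_c$ be the isometry that fixes $e^\perp$ pointwise and sends every $f\in Y$ to $f+ce$. The $z_c$ form a central subgroup $Z$ of $H$.

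\begin{lemma}\label{onto}
The map $\pi$ is onto, and its kernel is $Z$.
\end{lemma}

\begin{proof}
By Witt's theorem $H$ is transitive on the singular vectors in $Y$, and hence on $X$. If $f$ is such a vector, then $V$ is the orthogonal sum of the hyperbolic plane $\langle e,f\rangle$ and a copy of $W$. The stabilizer of $\bar f$ in $H$ preserves both summands, so it is $Z\times L$. Thus $\pi$ maps it onto the stabilizer of $\bar f$ in $AL$, with kernel $Z$.
\end{proof}

We need one identity. Let $h\in H$, $f\in Y$ and $y\in V$. Then
\begin{equation}\label{key}
hy=y+\gamma e\quad\text{implies}\quad \gamma=-(y,hf-f),
\end{equation}
because $(y,f)=(hy,hf)=(y,hf)+\gamma$.

\begin{theorem}\label{fixed}
Exclude the case that $G$ is symplectic and $q$ is even. A class of $AL$ is the image of exactly $|\Lambda|$ classes of $H$ if its elements have a fixed point on $X$, and of exactly one class otherwise. Consequently
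\[ k(H)=k(AL)+(|\Lambda|-1)\,k(L). \]
\end{theorem}

\begin{proof}
Let $h\in H$. By Lemma \ref{onto}, every class of $H$ above the class of $\pi(h)$ contains one of the elements $z_dh$ with $d\in\Lambda$.

Suppose that $\pi(h)$ has a fixed point, say $hf=f+ce$ with $f\in Y$. If also $hf'=f'+c'e$ with $f'\in Y$, then \eqref{key} with $y=f'-f\in e^\perp$ gives $c'-c=-(y,ce)=0$. So $c$ depends only on $h$, and is therefore unchanged by conjugation in $H$. Its value for $z_dh$ is $c+d$. Hence the elements $z_dh$ lie in distinct classes.

Suppose that $\pi(h)$ has no fixed point. Let $g\in L$ be its linear part, choose $f\in Y$, and write $hf=f+a$. Then $\bar a$ lies outside $(1-g)W=\ker(1-g)^\perp$. So for any $s\in F$ there is $w\in W$ with $gw=w$ and $(\bar a,w)=s$. Let $\tau\in H$ induce translation by $w$, and write $\tau f=f+t$, so that $\bar t=w$. This translation commutes with $\pi(h)$, so $h\tau=z_d\tau h$ for some $d\in\Lambda$. Both $ht-t$ and $\tau a-a$ lie in $Fe$, and \eqref{key} gives
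\[ de=h\tau f-\tau hf=(ht-t)-(\tau a-a)=\big((a,t)-(t,a)\big)e. \]
Thus $d$ is $s-s^q$, $2s$ or $0$ in the unitary, symplectic or orthogonal case. In each case $d$ runs through all of $\Lambda$ as $s$ varies. Since $\tau^{-1}h\tau=z_dh$, the elements $z_dh$ lie in one class.

Finally, an element of $AL$ with a fixed point is conjugate to its linear part, and conjugate elements have conjugate linear parts. So exactly $k(L)$ classes of $AL$ have fixed points, which gives the formula.
\end{proof}

\section{AGL}\label{secGL}

In this section only Lemmas \ref{pairs} and \ref{pole} are needed.

\subsection{Generating function for $k(\AGL)$}

\begin{theorem}\label{thmGL}
\[ \sum k(\AGL(n,q))u^n=\frac1{1-u}\prod\frac{1-u^i}{1-qu^i}. \]
\end{theorem}

\begin{proof}
The characters of $V$ are $\psi\circ\lambda$ with $\lambda\in V^*$. The nonzero $\lambda$ form one orbit, and the stabilizer of such a $\lambda$ is the affine group of the hyperplane $\lambda=1$. By Lemma \ref{pairs},
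\[ k(\AGL(n,q))=k(\GL(n,q))+k(\AGL(n-1,q)). \]
By \cite{FF}, the infinite product in the statement is $\sum k(\GL(n,q))u^n$.
\end{proof}

\subsection{Bounds on $k(\AGL)$}

\begin{cor}
We have $k(\AGL(1,q))=q$. If $n\ge2$, then
\[ q^n<k(\AGL(n,q))<\frac{q^{n+1}-1}{q-1}<2q^n. \]
\end{cor}

\begin{proof}
In Lemma \ref{pole} we have
\[ R(u)=\prod_{i\ge2}\frac{1-u^i}{1-qu^i}=\prod_{i\ge2}\Big(1+\frac{(q-1)u^i}{1-qu^i}\Big). \]
So $r_0=1$, $r_1=0$, and $r_m\ge q-1$ for $m\ge2$, strictly for $m\ge4$. This gives the value at $n=1$ and the lower bound. It also gives $q^n\sum_{m>n}r_mq^{-m}>1$. The product $R(1/q)$ telescopes to $q/(q-1)$, so $k(\AGL(n,q))<q^{n+1}/(q-1)-1$, which implies the upper bound.
\end{proof}

\section{AGU}\label{secU}

Here Theorem \ref{fixed} applies in every characteristic, with $|\Lambda|=q$.

\subsection{Generating function for $k(\AGU)$}

\begin{theorem}\label{thmU}
\[ \sum k(\AGU(n,q))u^n=\Big(1+\frac{qu^2+(q-1)u}{1-u^2}\Big)\prod\frac{1+u^i}{1-qu^i}. \]
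\end{theorem}

\begin{proof}
Call the left side $A$. By \cite{W}, the infinite product is $K=\sum k(\GU(n,q))u^n$. For $n\ge1$ there are $q-1$ nonzero norms, each with stabilizer $\GU(n-1,q)$. Nonzero singular vectors exist exactly when $n\ge2$, and then $L=\GU(n-2,q)$. So \eqref{orbits} and Theorem \ref{fixed} give
\[ A=K+u^2\big(A+(q-1)K\big)+(q-1)uK. \]
Solve for $A$.
\end{proof}

\subsection{Bounds on $k(\AGU)$}

\begin{cor}
We have $k(\AGU(n,q))\le20q^n$ and $k(\AGU(n,q))\le q^{2n}$.
\end{cor}

\begin{proof}
The constant in Lemma \ref{pole} is
\[ \Big(1+\frac1{1-x^2}\Big)\prod\frac{1+x^i}{1-x^i}<\frac73\cdot8.26<20. \]
The second bound follows unless $n\le2$, or $q=2$ and $n=3,4$. By Theorem \ref{thmU}, the values for $n=1,2$ are $2q$ and $2q^2+3q$, and the other two are $40$ and $107$.
\end{proof}

\section{ASp}\label{secSp}

We begin with the case excluded from Theorem \ref{fixed}, and then treat both characteristics together.

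\subsection{Generating functions for $k(\ASp)$}

The next lemma follows \cite[Lemma 5.5]{FG}, with the characters written out. The notation is that of Section \ref{stab}.

\begin{lemma}\label{even}
If $q$ is even and $G=\Sp(2n,q)$ with $n\ge1$, then
\[ k(H)=k(AL)+(q-1)\big[k(\OO^+(2n-2,q))+k(\OO^-(2n-2,q))\big]. \]
\end{lemma}

\begin{proof}
Fix $f\in Y$, and identify $W$ with $\langle e,f\rangle^\perp$ and $L$ with $H_f$. Let $N$ be the preimage under $\pi$ of the translations. By Lemma \ref{onto}, $N$ is simply transitive on $Y$ and $H=N\rtimes L$. For $a\in W$ and $z\in F$, let $[a,z]\in N$ send $f$ to $f+a+ze$. Conjugation by $g\in L$ takes $[a,z]$ to $[ga,z]$, and by \eqref{key},
\[ [a,z]\,[b,z']=[a+b,\ z+z'+(a,b)]. \]
As $q$ is even, $N$ is abelian.

There are $|W|$ quadratic forms $Q$ on $W$ with polar form $(\ ,\ )$, since the values on a basis are arbitrary. Each of them, with each $c\in F^\times$, gives a character
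\[ [a,z]\mapsto\psi\big(c(z+Q(a))\big) \]
of $N$. Its restriction to $Z$ determines $c$. The character also determines $Q$, because if $Q(a)\ne Q'(a)$ then $Q-Q'$ maps $Fa$ onto $F$. So we have listed all $(q-1)|W|$ characters that are nontrivial on $Z$.

Apply Lemma \ref{pairs} to $N\rtimes L$. The characters trivial on $Z$ contribute $k(AL)$. For each $c\ne0$, the orbits of $L$ on the forms $Q$ are their isometry types, and the stabilizers are $\OO^\pm(2n-2,q)$.
\end{proof}

For even $q$, Theorems 3.13 and 3.21 of \cite{FG1} give
\begin{align*}
S(u)&:=\sum k(\Sp(2n,q))u^n=\prod\frac{1+u^i}{(1-qu^i)(1-u^{4i-2})^2},\\
T(u)&:=\sum\big[k(\OO^+(2n,q))+k(\OO^-(2n,q))\big]u^n=\prod\frac{(1+u^i)(1+u^{2i-1})^2}{1-qu^i}.
\end{align*}

\begin{theorem}\label{thmSp}
The series $A=\sum k(\ASp(2n,q))u^n$ equals
\[ \Big(1+\frac{qu}{1-u}\Big)\prod\frac{(1+u^i)^4}{1-qu^i}\quad(q\text{ odd}),\qquad
\frac{S+(q-1)uT}{1-u}\quad(q\text{ even}). \]
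\end{theorem}

\begin{proof}
Every vector is singular, so \eqref{orbits} reads $k(AG)=k(G)+k(H)$ for $n\ge1$. For odd $q$, the infinite product is $K=\sum k(\Sp(2n,q))u^n$ by \cite{W}, and Theorem \ref{fixed} gives $A=K+u(A+(q-1)K)$. For even $q$, Lemma \ref{even} gives $A=S+u(A+(q-1)T)$.
\end{proof}

\subsection{Bounds on $k(\ASp)$}

At $u=x\le1/2$, the series $(1-qu)S$ and $(1-qu)T$ take the values
\[ \sigma=\prod\frac{1+x^i}{(1-x^i)(1-x^{4i-2})^2}<15.2,\qquad
\omega=\prod\frac{(1+x^i)(1+x^{2i-1})^2}{1-x^i}<25.6. \]

\begin{cor}
The number $k(\ASp(2n,q))$ is at most $27q^n$ for odd $q$ and at most $56q^n$ for even $q$. It is at most $q^{2n}$ except for $\ASp(2,3)$, $\ASp(2,2)$, $\ASp(4,2)$ and $\ASp(6,2)$, which have $10$, $5$, $21$ and $67$ classes.
\end{cor}

\begin{proof}
The constants in Lemma \ref{pole} are
\[ \Big(1+\frac1{1-x}\Big)\prod\frac{(1+x^i)^4}{1-x^i}<\frac52\cdot10.8=27
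\qquad\text{and}\qquad \frac{\sigma}{1-x}+\omega<56. \]
The bound $q^{2n}$ follows unless $n\le2$, or $q=2$ and $n\le5$. By Theorem \ref{thmSp}, the values for $n=1,2$ are $2q+4$ and $2q^2+10q+10$ if $q$ is odd, and $2q+1$ and $2q^2+6q+1$ if $q$ is even. For $q=2$ and $n=3,4,5$ they are $67$, $195$ and $520$.
\end{proof}

\section{Orthogonal groups}\label{secO}

For odd $q$ there are two types of quadratic space in each positive dimension, distinguished by the discriminant. We label them by signs so that adding a hyperbolic plane preserves the sign, the zero space having sign $+$. In odd dimension the two types have the same group. For even $q$ the dimension is even, as in \cite{FG}.

\subsection{Generating functions for $k(\AO)$}

\begin{lemma}\label{recO}
We have $k(\AO^\epsilon(n,q))=k(\OO^\epsilon(n,q))+k(\AO^\epsilon(n-2,q))+b_n$, where
\[ b_n=\begin{cases}
\frac{q-1}2\big[k(\OO^+(n-1,q))+k(\OO^-(n-1,q))\big]&\text{if $q$ is odd},\\[2pt]
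2(q-1)\,k(\Sp(n-2,q))&\text{if $q$ is even}.
\end{cases} \]
\end{lemma}

\begin{proof}
We may assume $n>0$. Since $|\Lambda|=1$, the singular vectors contribute $k(\AO^\epsilon(n-2,q))$ to \eqref{orbits}. It remains to treat the vectors $v$ of nonzero norm.

Let $q$ be odd. Then $G_v$ is the orthogonal group of $v^\perp$. Given a type $U$ of dimension $n-1$, the discriminant shows that there are exactly $(q-1)/2$ values of $c$ for which $V$ is the orthogonal sum of $U$ and a line spanned by a vector of norm $c$. This gives $b_n$.

Let $q$ be even. All $q-1$ nonzero norms occur, and $G_v\cong\Sp(n-2,q)\times\Z/2$. Indeed, by Witt's theorem $G_v$ restricts onto the isometry group of $v^\perp$, which is $\OO(n-1,q)\cong\Sp(n-2,q)$. The kernel is generated by the reflection in $v$, and is a direct factor because this reflection has Dickson invariant $1$. (See \cite[Chapter 11]{T} for these standard facts.)
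\end{proof}

\begin{theorem}\label{thmO}
Put $a^\pm_n=k(\AO^\pm(n,q))$. Then
\begin{align}
\sum(a^+_n+a^-_n)u^n&=\frac{1+(q-1)u}{1-u^2}\prod\frac{(1+u^{2i-1})^4}{1-qu^{2i}}&&(q\text{ odd}),\label{sumodd}\\
\sum(a^+_{2n}+a^-_{2n})u^n&=\frac{T+4(q-1)uS}{1-u}&&(q\text{ even}),\label{sumeven}\\
\sum(a^+_{2n}-a^-_{2n})u^n&=\frac1{1-u}\prod\frac{1-u^{2i-1}}{1-qu^{2i}}&&(\text{all }q).\label{diff}
\end{align}
\end{theorem}

\begin{proof}
By \cite{W}, the infinite products in \eqref{sumodd} and \eqref{diff} are
\begin{align*}
K&=\sum\big[k(\OO^+(n,q))+k(\OO^-(n,q))\big]u^n,\\
D&=\sum\big[k(\OO^+(2n,q))-k(\OO^-(2n,q))\big]u^n.
\end{align*}
Add and subtract the cases $\epsilon=\pm$ of Lemma \ref{recO}. Writing $A$ for each left side in turn, we get
\[ A=K+u^2A+(q-1)uK,\qquad A=T+uA+4(q-1)uS,\qquad A=D+uA. \]
Solve for $A$.
\end{proof}

\subsection{Bounds on $k(\AO)$}

\begin{cor}\label{boundO}
For odd $q$ we have $k(\AO^\pm(2n,q))\le28q^n$ and $k(\AO(2n+1,q))\le16q^{n+1}$. For even $q$ we have $k(\AO^\pm(2n,q))\le58q^n$.
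\end{cor}

\begin{proof}
The coefficients of \eqref{diff} are bounded in absolute value by those of $\prod(1+u^{2i+1})/(1-qu^{2i})$. Evaluating this series at $u=x$ gives
\[ |a^+_{2n}-a^-_{2n}|\le q^n\prod\frac{1+x^{2i+1}}{1-x^{2i-1}}<3q^n. \]
For even $q$, Lemma \ref{pole} applies to \eqref{sumeven} with constant $\omega/(1-x)+4\sigma<112$, and $(112+3)/2<58$.

For odd $q$, write $\prod(1+u^{2i-1})^4=E_0(u^2)+uE_1(u^2)$. By \eqref{sumodd}, the sums $a^+_{2n}+a^-_{2n}$ and $a^+_{2n+1}+a^-_{2n+1}$ are the coefficients of $u^n$ in
\[ \frac{E_0(u)+(q-1)uE_1(u)}{(1-u)\prod(1-qu^i)}\qquad\text{and}\qquad
\frac{(q-1)E_0(u)+E_1(u)}{(1-u)\prod(1-qu^i)}. \]
Setting $u=\pm1/\sqrt3$ in the definition of $E_0$ and $E_1$ gives $E_0(1/3)<9.13$ and $E_1(1/3)<15.8$. Also $\prod(1-3^{-i})>0.56$. So the two constants in Lemma \ref{pole} are
\[ \frac{E_0(x)/(1-x)+E_1(x)}{\prod(1-x^i)}<53\qquad\text{and}\qquad
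q\,\frac{E_0(x)+xE_1(x)/(1-x)}{\prod(1-x^i)}<31q. \]
Since $(53+3)/2=28$ and $a^+_{2n+1}=a^-_{2n+1}$, we are done.
\end{proof}

\begin{cor}
We have $k(\AO^\pm(n,q))\le q^n$ except for $\AO^+(2,2)$, $\AO^-(2,2)$, $\AO^+(4,2)$, $\AO^-(4,2)$ and $\AO^-(6,2)$, which have $5$, $5$, $20$, $18$ and $65$ classes.
\end{cor}

\begin{proof}
We list the values, read from Theorem \ref{thmO}, in the cases not settled by Corollary \ref{boundO}. For odd $q$ and $n=1,2,3,4$, the numbers $2a^\pm_n$ are
\[ q+3,\qquad 5q+3,\qquad q^2+10q+5,\qquad 5q^2+(16\pm1)q+12. \]
For $q=3$ we have $a^\pm_5=119$ and $(a^+_6,a^-_6)=(252,253)$. For even $q$ we have $2a^\pm_2=5q$ and $2a^\pm_4=5q^2+(9\pm1)q$. For $q=2$ and $n=6,8,10$, the pairs $(a^+_n,a^-_n)$ are $(64,65)$, $(191,185)$ and $(508,511)$.
\end{proof}

\end{document}
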